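\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\wind}{wind}

\begin{document}

\title{A Lyapunov function proof of the spectral flow formula\\
for Dirac type operators\\ with classical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katsnelson and Nazaikinskii proved that the spectral flow of a family
$A(t)$ of self-adjoint Dirac type operators with local boundary
conditions, whose end members are conjugate by a bundle automorphism,
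equals the index of $\partial_t+A(t)$ on the product of the manifold
with a circle. We give a short elementary proof. By symmetry, it is
enough to show that the index does not exceed the spectral flow. After
a finite-dimensional change of the domain, this follows from the
absence of a kernel, and there is no kernel because an explicit
quadratic form would have to decrease along a nonzero solution all the
way around the circle. We also rederive the winding number formula for
the Aharonov--Bohm spectral flow in a planar domain.
\end{abstract}

\section{Introduction}

Topology enters condensed matter physics through those features of an
energy spectrum that survive deformations of the sample. The
Aharonov--Bohm effect \cite{AB} gives an example. If the magnetic flux
through a hole in the sample grows by a whole number of flux quanta,
then the final Hamiltonian is gauge equivalent to the initial one and
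has the same spectrum. For a Schr\"odinger operator, which is bounded
below, every level returns to its place. The spectrum of massless
Dirac fermions, such as those in graphene, is unbounded in both
directions and may come back shifted by several positions. This shift
is the spectral flow \cite{APS}.

\medskip

The basic model lives in a compact domain $X\subset\mathbb R^2$ with
smooth boundary. It is the operator with the Berry--Mondragon boundary
condition \cite{BM}
\begin{equation}\label{planar}
 D_0=-i(\sigma_1\partial_x+\sigma_2\partial_y),\qquad
 (n_y-in_x)u_1=Bu_2\quad\text{on }\partial X.
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $(n_x,n_y)$
is the inward unit normal, and $B$ is a smooth real function without
zeros. A smooth function $\mu$ on $X$ with $|\mu|=1$ gives the gauge
equivalent operator $\mu D_0\mu^{-1}=D_0+Q_1$. Let $D_t=D_0+Q_t$,
where $Q_t$ is a continuous path of smooth Hermitian matrix functions
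from $Q_0=0$ to $Q_1$. Prokhorova \cite{Pro} computed the spectral
flow of $\{D_t\}$ up to an integer factor depending on the number of
holes and found this factor for the annulus. Katsnelson and
Nazaikinskii \cite{KN} found it in general, with the following
result.\footnote{In the preprint version of \cite{KN},
formula~\eqref{wind} is printed without the minus sign. That form
corresponds to the outward normal in \eqref{planar}, i.e., to
replacing $B$ by $-B$, because the winding number of $\mu$ along the
whole of $\partial X$ is zero. Our sign agrees with
\cite[Theorem~1]{Pro}, where the components with $B<0$ contribute.}

\begin{theorem}\label{t1}
Orient $\partial X$ so that $X$ lies on the left, and let
$\partial^+X$ be the union of the boundary components on which $B>0$.
Then
\begin{equation}\label{wind}
 \sfl\{D_t\}=-\wind_{\partial^+X}\mu
 =-\frac1{2\pi i}\oint_{\partial^+X}\frac{d\mu}{\mu}.
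\end{equation}
\end{theorem}

Gorokhovsky and Lesch \cite{GL} later extended this formula to
even-dimensional manifolds by heat kernel methods.

\medskip

Theorem~\ref{t1} is deduced in \cite{KN} from the main theorem of that
paper (Theorem~\ref{t2} below), which asserts that
\begin{equation}\label{intro}
 \sfl\{A(t)\}=\ind(\partial_t+A(t))
\end{equation}
for any family of self-adjoint Dirac type operators with local
boundary conditions whose end members are conjugate by a bundle
automorphism. Our purpose is to give a simpler proof of this theorem.

For closed manifolds, \eqref{intro} is due to Atiyah, Patodi, and
Singer \cite{APS}. Robbin and Salamon \cite{RS} proved an abstract
version for differentiable families on the line, using transversality
to make the eigenvalue crossings simple. Continuous families were
treated in \cite{Ra,AW}, and a version for a finite interval was
deduced from the one for the line in \cite{DR}. Two earlier proofs are
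closest to ours. The proof in \cite{KN} passes to an infinite
cylinder, studies the operator in spaces with exponential weights, and
applies the index locality principle twice. Frauenfelder and Weber
\cite{FW} cut the interval into pieces on which a shift of the family
is invertible, pose spectral boundary value problems on the pieces in
an interpolation space, and add up the indices by a concatenation
theorem.

As in these two papers, we follow a piecewise constant level
$\gamma(t)$ that avoids the spectrum. However, we stay on the circle,
and we neither glue indices nor compute the index of a model operator.
Both sides of \eqref{intro} change sign when $A$ is replaced by $-A$,
so only the inequality $\ind\le\sfl$ needs proof. An upper bound for
an index follows from a uniqueness theorem, and we obtain the required
one by differentiating a single quadratic form. Indefinite quadratic
Lyapunov functions are a classical tool in the theory of exponential
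dichotomies \cite{MS,Co}. Our contribution is to choose one whose
jumps account exactly for the terms in the definition of the spectral
flow. The only result on boundary value problems that we quote is the
self-adjointness of each individual operator.

\section{Spectral Flow}

Let $A(t)$, $t\in[0,1]$, be self-adjoint operators whose resolvents
are compact and norm continuous in $t$, and let $A(0)$ and $A(1)$ be
isospectral. By a \emph{staircase} for this family we mean a partition
$0=t_0<t_1<\dots<t_{n+1}=1$ together with real numbers
$\gamma_1,\dots,\gamma_{n+1}$ such that
\[
 \gamma_1=\gamma_{n+1},\qquad
 \gamma_j\notin\Spec A(t)\quad\text{for }t\in I_j=[t_{j-1},t_j].
\]
For $j=1,\dots,n$, let $F_j$ be the span of the eigenvectors of
$A(t_j)$ with eigenvalues between $\gamma_j$ and $\gamma_{j+1}$. Call
$t_j$ a \emph{descent} if $\gamma_j>\gamma_{j+1}$ and an \emph{ascent}
if $\gamma_j<\gamma_{j+1}$, and put
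\begin{equation}\label{count}
 m=\sum_{\text{descents}}\dim F_j-\sum_{\text{ascents}}\dim F_j .
\end{equation}

\begin{definition}[{\cite[Definition~1]{KN}; cf.~\cite{BLP}}]
The \emph{spectral flow} $\sfl\{A(t)\}$ is the number \eqref{count}
for a staircase such that $\gamma_1\le0$ and $A(0)$ has no eigenvalues
in $[\gamma_1,0)$.
\end{definition}

Such staircases exist by the compactness of $[0,1]$. The condition on
$\gamma_1$ will play no role, since we show that \eqref{count} equals
the index for every staircase. Two observations will be used.
Subdividing an interval $I_j$ without changing its level does not
change $m$. Also, the levels $-\gamma_j$ form a staircase for $-A(t)$,
for which the number \eqref{count} is $-m$.

\section{Main Results}

Let $X$ be a compact Riemannian manifold with boundary $Y$, and let
$E$ be a Hermitian bundle of even rank over $X$. Let $A$ be a formally
self-adjoint Dirac type operator in $E$, i.e., a first-order operator
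whose principal symbol satisfies $\sigma_A(x,\xi)^2=|\xi|^2$. Let
$L\subset E|_Y$ be a subbundle of half the rank such that
\begin{equation}\label{lagr}
 \sigma_A(x,\mathbf n(x))L_x\perp L_x,\qquad x\in Y,
\end{equation}
where $\mathbf n$ is the inward unit conormal. As in \cite{KN}, we
start from the following standard fact (see \cite{BL} and
\cite[Chaps.~18, 19]{BW}): \emph{the operator $A_L$ given by $A$ on
the domain $\{u\in H^1(X,E):u|_Y\in L\}$ is self-adjoint in
$L^2(X,E)$.} Its resolvent is compact by Rellich's theorem.

Consider a family $(A(t),L(t))$, $t\in[0,1]$, of such pairs. The
coefficients of $A(t)$ and of the orthogonal projection $P(t)$ onto
$L(t)$, with all their $x$-derivatives, are assumed continuous in $t$.
Suppose that
\begin{equation}\label{conj}
 A(1)=UA(0)U^{-1},\qquad L(1)=UL(0)
\end{equation}
for some automorphism $U$ of $E$, not necessarily unitary. Clutching
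by $U$ produces a bundle $\mathcal E$ over $X\times S^1$, and the
$L(t)$ form a subbundle $\mathcal L$ of its restriction to the
boundary. The $H^1$ sections of $\mathcal E$ with boundary values in
$\mathcal L$ make up the space
\[
 \mathfrak D=\{u\in H^1(X\times[0,1],E):\
 u(t)|_Y\in L(t),\ u(1)=Uu(0)\}.
\]
This boundary condition presupposes some regularity of $\mathcal L$ in
$t$, and we take $P(t)$ to be piecewise $C^1$.\footnote{If $P(t)$ is
merely continuous, the index must first be given a meaning. One can
smooth the family, which does not affect the spectral flow, or one can
understand $\partial_t$ and $H^1$ in the frame $W(t)$ constructed in
step~\textbf{a} below. The proof covers both readings.} The operators
$A(t)$ need only be continuous.

\begin{proposition}\label{p1}
The operator $(\partial_t+A(t))_{\mathcal L}\colon\mathfrak D\to
L^2(X\times S^1,\mathcal E)$ is Fredholm.
\end{proposition}

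\begin{theorem}[\cite{KN}]\label{t2}
Under the above assumptions,
\[
 \sfl\{A(t)_{L(t)}\}=\ind(\partial_t+A(t))_{\mathcal L}.
\]
\end{theorem}

For smooth data, the right-hand side can be evaluated by the
Atiyah--Bott formula \cite{AtBo}.

\section{Proof of the Main Assertions}

\begin{proof}[Proof of Proposition~\ref{p1} and Theorem~\ref{t2}]
\textbf{a.} As in \cite{KN}, we first make $L(t)$ constant. For $t$
close to $s$, the endomorphism $J=P(t)P(s)+(1-P(t))(1-P(s))$ of $E|_Y$
is close to $1$, satisfies $JP(s)=P(t)J$, and $J^*J$ commutes with
$P(s)$. Extend $J-1$ to $X$ by means of a fixed collar and cutoff
function. The unitary factor in the polar decomposition of the
extended $J$ takes $L(s)$ to $L(t)$. Composing these factors along a
fine partition of $[0,1]$, we obtain unitary automorphisms $W(t)$ of
$E$, continuous and piecewise as regular in $t$ as $P(t)$, with
$W(0)=1$ and $W(t)L(0)=L(t)$.

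The substitution $u=W(t)\widetilde u$ replaces $A(t)$, $L(t)$, $U$,
and $\partial_t$ by $W^{-1}AW$, $L(0)$, $W(1)^{-1}U$, and
$\partial_t+W^{-1}W'$. The spectra do not change. The term $W^{-1}W'$
can be dropped: by Rellich's theorem, an operator bounded in $L^2$ is
compact as a map $\mathfrak D\to L^2$, and so affects neither the
Fredholm property nor the index. Thus we may assume that $L(t)=L$.

\medskip

\textbf{b.} Put $H=L^2(X,E)$, write $A(t)$ for $A(t)_L$, and let $V$
be the common domain of these operators with the $H^1$ norm. Then
\[
 \mathfrak D=\{u\in H^1([0,1],H)\cap L^2([0,1],V):u(1)=Uu(0)\}
\]
is compactly embedded in $\mathcal H=L^2([0,1],H)$. From now on we use
only that the $A(t)$ are self-adjoint with domain $V$, that they are
norm continuous in $t$ as maps $V\to H$, and that $A(1)=UA(0)U^{-1}$.
In particular, $(A(t)-i)^{-1}\colon H\to V$ is norm continuous, so the
spectral flow is defined and the graph norms of the $A(t)$ are
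uniformly equivalent to the norm of $V$. The following two lemmas,
proved below, hold for every such family.

\begin{lemma}\label{l1}
If $U$ is unitary, then the operators
$\partial_t\pm A\colon\mathfrak D\to\mathcal H$ are Fredholm, and
$\ind(\partial_t-A)=-\ind(\partial_t+A)$.
\end{lemma}

\begin{lemma}\label{l2}
If $U$ is unitary, then $\ind(\partial_t+A)\le m$ for every staircase.
\end{lemma}

Lemma~\ref{l2}, applied to $-A$ and the levels $-\gamma_j$, gives
$\ind(\partial_t-A)\le-m$. By Lemma~\ref{l1}, this means that
$\ind(\partial_t+A)\ge m$. Hence $\ind(\partial_t+A)=m$, and both
assertions are proved for unitary $U$.

\medskip

\textbf{c.} Let $U$ be arbitrary. Taking adjoints in
$A(1)=UA(0)U^{-1}$ shows that $U^*U$ commutes with $A(0)$. Hence so
does $G=(U^*U)^{1/2}$, and the unitary operator $U_0=UG^{-1}$ also
conjugates $A(0)$ to $A(1)$. Take a smooth function
$\chi\colon[0,1]\to[0,1]$ with $\chi(0)=1$ and $\chi(t)=0$ for
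$t\ge\eta$, and put $\Phi(t)=1+\chi(t)(G-1)$. The operators
$\Phi(t)^{\pm1}$ commute with $A(0)$, so they are bounded in $H$ and
in $V$ uniformly in $t$ and $\eta$. Multiplication by $\Phi$ maps
$\mathfrak D$ onto the same space built with $U_0$, and
\[
 \Phi(\partial_t+A)\Phi^{-1}
 =(\partial_t+A)-\Phi'\Phi^{-1}+[\Phi,A(t)-A(0)]\Phi^{-1}.
\]
The second term is compact. The third vanishes for $t\ge\eta$, so its
norm tends to zero as $\eta\to0$. Therefore the operator built with
$U$ is Fredholm and has the same index as the one built with $U_0$.
\end{proof}

Lemma~\ref{l1} is standard. For smooth data it is the self-adjointness
theorem quoted above, applied on $X\times S^1$, as noted in \cite{KN}.
To cover continuous families, we include the usual argument with
frozen coefficients (cf.~\cite[Sec.~4]{DR}).

\begin{proof}[Proof of Lemma~\ref{l1}]
Since $U$ is unitary, the operator
\[
 \mathfrak A=\begin{pmatrix}0&-\partial_t+A(t)\\
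 \partial_t+A(t)&0\end{pmatrix}
\]
with domain $\mathfrak D^2$ is symmetric in $\mathcal H^2$. It suffices
to show that it is self-adjoint. Indeed, its resolvent is then
compact, so its two entries are mutually adjoint Fredholm operators.

Extend $A$ and $u$ to $\mathbb R$ by $A(t+1)=UA(t)U^{-1}$ and
$u(t+1)=Uu(t)$. This allows us to identify functions on a short arc of
$S^1$ with functions on an interval of $\mathbb R$. For $s\in[0,1]$,
let $\mathfrak A_s$ be the operator on the line given by the same
matrix with $A(s)$ in place of $A(t)$. The Fourier transform in $t$
and the eigenvector expansion of $A(s)$ turn $\mathfrak A_s$ into a
Hermitian matrix with square $\xi^2+\lambda^2$. Thus $\mathfrak A_s$
is self-adjoint on $(H^1(\mathbb R,H)\cap L^2(\mathbb R,V))^2$. For
real $\nu$ with $|\nu|\ge1$, the operator
$R_s=(\mathfrak A_s-i\nu)^{-1}$ has norm at most $1/|\nu|$ in
$L^2(\mathbb R,H)^2$ and at most $C$ as a map into
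$L^2(\mathbb R,V)^2$, where $C$ is independent of $s$ and $\nu$.

Choose finitely many smooth real functions $\varphi_k$ on $S^1$ with
$\sum\varphi_k^2=1$, supported in short arcs around points $s_k$ on
which $\|A(t)-A(s_k)\|_{V\to H}\le1/(2C)$. Then
\[
 (\mathfrak A-i\nu)\sum_k\varphi_kR_{s_k}\varphi_k
 =1+\sum_k\varphi_k(\mathfrak A-\mathfrak A_{s_k})R_{s_k}\varphi_k
 +\sum_k[\mathfrak A,\varphi_k]R_{s_k}\varphi_k .
\]
The first sum on the right has norm at most $1/2$ by the
Cauchy--Schwarz inequality, and the second is $O(1/|\nu|)$. Hence
$\mathfrak A-i\nu$ is onto for large $\nu$ of either sign, and
$\mathfrak A$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
The distance from $\gamma_j$ to $\Spec A(t)$ is bounded below on
$I_j$. So there is a $\delta>0$ such that, for all $j$,
\begin{equation}\label{gap}
 |\lambda-\gamma_j|\ge2\delta(1+|\lambda|),\qquad
 \lambda\in\Spec A(t),\quad t\in I_j.
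\end{equation}
After subdividing the intervals, we may also assume that
\begin{equation}\label{fine}
 \|(A(t)-A(s))(1+|A(s)|)^{-1}\|\le\delta,\qquad s,t\in I_j.
\end{equation}
Let $\gamma(t)=\gamma_j$ inside $I_j$. For $\kappa>0$, put
\[
 T=\partial_t+\kappa(A(t)-\gamma(t)).
\]
On $\mathfrak D$, this operator has the same index as $\partial_t+A$,
because $\kappa\gamma(t)$ is bounded and the operators
$\partial_t+\kappa A$, $\kappa>0$, are Fredholm by Lemma~\ref{l1}.

\smallskip

\emph{Change of the domain.} Let $\mathfrak D_0\subset\mathfrak D$ be
defined by the conditions $u(t_j)\perp F_j$ at all descents. Enlarge
$\mathfrak D_0$ to a space $\mathfrak D_1$ by allowing $u$ to have a
jump $u(t_j+0)-u(t_j-0)\in F_j$ at each ascent, and let $T$ act on
$\mathfrak D_1$ separately on each $I_j$. Since $F_j\subset V$, any
value or jump in $F_j$ is realized by a vector of $F_j$ times a scalar
function supported near $t_j$. Thus each descent lowers the index by
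$\dim F_j$, each ascent raises it by $\dim F_j$, and
\begin{equation}\label{shift}
 \ind T|_{\mathfrak D_1}=\ind(\partial_t+A)-m.
\end{equation}
It remains to show that $T$ is injective on $\mathfrak D_1$ for large
$\kappa$, since the left-hand side of \eqref{shift} is then
nonpositive.

\smallskip

\emph{The Lyapunov function.} Put
\[
 f_j(\lambda)=\frac{\sign(\lambda-\gamma_j)}{1+|\lambda|}.
\]
For $s,t\in I_j$ and $v\in V$, it follows from \eqref{gap} and
\eqref{fine} that
\begin{multline*}
 \re\bigl((A(t)-\gamma_j)v,f_j(A(s))v\bigr)
 =\bigl(v,(A(s)-\gamma_j)f_j(A(s))v\bigr)\\
 +\re\bigl(v,(A(t)-A(s))f_j(A(s))v\bigr)\ge\delta\|v\|^2 .
\end{multline*}
On each $I_j$, let $M(t)$ be the affine function of $t$ that takes the
values $f_j(A(t_{j-1}))$ and $f_j(A(t_j))$ at the endpoints. It is
bounded and self-adjoint, and the last inequality passes to convex
combinations:
\[
 \re\bigl((A(t)-\gamma(t))v,M(t)v\bigr)\ge\delta\|v\|^2 .
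\]
Choose $\kappa$ so that $2\kappa\delta\ge1+\|M'\|$ inside every $I_j$.

Let $u\in\mathfrak D_1$ satisfy $Tu=0$, and put
$q(t)=(M(t)u(t),u(t))$. Inside each $I_j$, the function $q$ is
absolutely continuous, and
\begin{equation}\label{decr}
 q'=(M'u,u)-2\kappa\re\bigl((A-\gamma)u,Mu\bigr)\le-\|u\|^2 .
\end{equation}
At $t_j$, the operator $M$ jumps from $f_j(A(t_j))$ to
$f_{j+1}(A(t_j))$. Both operators preserve $F_j$ and $F_j^\perp$, they
agree on $F_j^\perp$, and the $F_j^\perp$-component of $u$ does not
jump. So only the $F_j$-component of $u$ can make $q$ jump. At a
descent, this component is zero. At an ascent, $f_j>0>f_{j+1}$ on
$(\gamma_j,\gamma_{j+1})$, so its contribution to $q$ is nonnegative
before $t_j$ and nonpositive after $t_j$. In all cases,
\begin{equation}\label{jump}
 q(t_j+0)\le q(t_j-0).
\end{equation}
Finally, $M(1)=UM(0)U^{-1}$ because $\gamma_{n+1}=\gamma_1$, and hence
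$q(1)=q(0)$. Now \eqref{decr} and \eqref{jump} give
\[
 \int_0^1\|u(t)\|^2\,dt\le q(0)-q(1)=0,
\]
that is, $u=0$.
\end{proof}

Theorem~\ref{t2} is now proved. We turn to the planar formula. The
three devices used for it are known: the vanishing argument in step
\textbf{b} follows \cite{GL}, the rotation in step \textbf{c} is
familiar from relative index theory \cite{Bu}, and the separation of
variables in step \textbf{d} is a version of the annulus computation
in \cite{Pro}.

\begin{proof}[Proof of Theorem~\ref{t1}]
\textbf{a.} For the self-adjoint first-order operators $A$ considered
below, write
\[
 S(A)=\sfl\{(1-t)A+t\mu A\mu^{-1}\}.
\]
This number is additive under direct sums and invariant under
conjugation by unitary operators commuting with $\mu$. By the index
formula just proved, it is also unchanged by continuous deformations
of $A$ with fixed domain, in particular by bounded self-adjoint
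perturbations. For the same reason, we may replace $Q_t$ by $tQ_1$, so
that $\sfl\{D_t\}=S(D_0)$. We may also assume that $B=\pm1$: the
automorphisms $W$ constructed above turn the linear path from $B$ to
$\sign B$ into a deformation with fixed domain. Note that
$\tau=n_y-in_x$ is the positive unit tangent to $\partial X$, and the
boundary condition reads $\tau u_1=Bu_2$.

\medskip

\textbf{b.} If $B\equiv-1$, then $S(D_0)=0$. Indeed, the matrix $Q_1$
is off-diagonal, and Green's formula gives
\[
 \re(D_tu,\sigma_3u)
 =\re\int_X2i\,\partial_{\bar z}(u_1\bar u_2)\,dx\,dy
 =\re\oint_{\partial X}u_1\bar u_2\,dz
 =\oint_{\partial X}B|u_2|^2\,ds\le0,
\]
where $z=x+iy$. Hence
$\re((D_t-\sigma_3)u,\sigma_3u)\le-\|u\|^2$, all the operators
$D_t-\sigma_3$ are invertible, and $S(D_0)=S(D_0-\sigma_3)=0$.

\medskip

\textbf{c.} Let $Z\subset X$ be a thin collar of $\partial^+X$. Let
$D_Z$ be the Dirac operator on $Z$ with $B=1$ on $\partial^+X$ and
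$B=-1$ on the inner edge of the collar. Let $D_X^-$ and $D_Z^-$ be the
Dirac operators on $X$ and $Z$ with $B\equiv-1$. Take a smooth real
function $\alpha$ on $Z$ equal to $\pi/2$ near $\partial^+X$ and to
$0$ near the inner edge. The rotation
\[
 (u,v)\longmapsto
 (u\cos\alpha+v\sin\alpha,\,-u\sin\alpha+v\cos\alpha),
\]
extended by the identity on $X\setminus Z$, is unitary in
$L^2(X,\mathbb C^2)\oplus L^2(Z,\mathbb C^2)$ and commutes with $\mu$.
It exchanges the two boundary conditions on $\partial^+X$, and so
conjugates $D_0\oplus D_Z^-$ to $D_X^-\oplus D_Z$ up to a bounded
term. By step \textbf{b}, $S(D_0)=S(D_Z)$.

\medskip

\textbf{d.} On a component of $Z$, use as coordinates the arc length
$s\in\mathbb R/\ell\mathbb Z$ along the boundary in the positive sense
and the distance $r\in[0,\rho]$ from it. The area element is
$h\,ds\,dr$, where $|h^{-1}-1|\le1/2$ if the collar is thin. The
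unitary substitution $u=h^{-1/2}(v_1,\tau(s)v_2)$ turns $D_Z$ into
$-i(\sigma_1h^{-1}\partial_s+\sigma_2\partial_r)$ plus a bounded term,
with the condition $v_1=v_2$ on both edges. We compare it with
\[
 C_0=-i\sigma_1\partial_s+N,\qquad N=-i\sigma_2\partial_r,
\]
under the same condition. The operator $N$ on $[0,\rho]$ is
self-adjoint with discrete spectrum, and $\sigma_1$ preserves its
domain and anticommutes with it. Therefore
\begin{equation}\label{sq}
 \|(p\sigma_1+N)v\|^2=p^2\|v\|^2+\|Nv\|^2,\qquad p\in\mathbb R.
\end{equation}
Expansion in a Fourier series in $s$ gives
$\|\partial_sv\|\le\|C_0v\|$. By the Kato--Rellich theorem, the segment
from $C_0$ to the transformed $D_Z$ consists of self-adjoint operators
with fixed domain. So it suffices to find $S(C_0)$.

Write $\mu=e^{2\pi iws/\ell}e^{i\theta}$, where $w$ is the winding
number and $\theta$ is a smooth real function. Conjugation by
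$e^{-it\theta}$ turns the family defining $S(C_0)$ into
$C_0-(2\pi tw/\ell)\sigma_1$. On the $k$th Fourier mode, this is
$p\sigma_1+N$ with $p=2\pi(k-tw)/\ell$. By \eqref{sq}, its spectrum on
$(\ker N)^\perp$ stays uniformly away from zero. The kernel of $N$ is
spanned by the constant vector $(1,1)$, on which the operator is
multiplication by $p$. As $t$ runs from $0$ to $1$, the eigenvalues
$2\pi(k-tw)/\ell$, $k\in\mathbb Z$, shift by $-w$ positions. Thus
$S(C_0)=-w$, and summation over the components of $Z$ gives
\eqref{wind}.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{t2} gives each term in the definition of the
spectral flow a direct meaning. A quadratic form decreases along the
solutions of $Tu=0$. To keep it from increasing at a descent, one
imposes $\dim F_j$ conditions, whereas at an ascent one can afford
$\dim F_j$ free parameters. The index is the balance of the two. The
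Dirac type condition was needed only to know that each $A(t)_{L(t)}$
is self-adjoint on its $H^1$ domain. Hence the same proof applies to
all first-order local boundary value problems with this property,
including elliptic operators on closed manifolds.

In the planar model, the computation comes down to one branch of
states running along each component of $\partial^+X$. The flow can be
nonzero only if $B$ takes both signs. Ways of arranging this in
graphene and in topological insulators are discussed in \cite{KN}.

\end{document}
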